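\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}

\title[Bubbling on an arbitrary maximum set]{Large conformal metrics with prescribed Gauss curvature bubbling on an arbitrary maximum set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a closed surface and let $f\in C^3(M)$ satisfy $f\ge0$, $f\not\equiv0$, $\min_M f=0$. We study conformal metrics with Gauss curvature $\la^2-f$ as $\la\to0$. In genus greater than one, del Pino and Rom\'an found such metrics bubbling at any given non-degenerate zeros of $f$. We remove the non-degeneracy assumption altogether: given any $n>\chi(M)/2$ connected components of the zero set, for all small $\la$ there is a metric with exactly one spherical bubble on each of them. Moreover, a component with non-trivial first \v Cech cohomology carries any prescribed number of bubbles. This holds for all small $\la$ if $f$ is real analytic, and for a set of $\la$ of density one in general. An example shows that the exceptional set cannot be avoided for smooth $f$.
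\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian surface. The {\em prescribed Gauss curvature problem} asks for the metrics conformal to $g$ whose curvature is a given function $\kappa$. If we set $\alpha=-2K_g$, the metric $\frac12e^ug$ has curvature $\kappa$ precisely when
\begin{equation*}
\Delta_g u+\kappa e^u+\alpha=0\quad\mbox{in }M.
\end{equation*}
When $\chi(M)<0$ and $\kappa\le0$, $\kappa\not\equiv0$, there is exactly one solution, see \cite{berger,kw}. We are interested in functions $\kappa$ which have just become positive somewhere. Throughout the paper
$$f\in C^3(M),\quad f\ge0,\quad f\not\equiv0,\quad Z:=\{f=0\}\neq\emptyset,$$
and for small $\la>0$ we consider the problem
\begin{equation}\label{EQ}
\Delta_g u+(\la^2-f)e^u+\alpha=0\quad\mbox{in }M.
\end{equation}

For $\chi(M)<0$, Ding and Liu \cite{dl} proved that the solution for $\la=0$ continues to a bounded family of local minimizers, and that there is a second, ``large'' solution. Assuming that the zeros of $f$ are non-degenerate, Borer, Galimberti and Struwe \cite{bgs} showed that suitable large solutions blow up at no more than four of them. Galimberti \cite{ga} studied the torus. One of the two blow-up profiles allowed in these papers was later excluded by a Liouville theorem of Struwe \cite{st2}, which Li \cite{li1} extended to polynomial curvatures. Degenerate zeros have been considered for least energy solutions in the null case, also for $Q$-curvature \cite{ga,nz,li2}, and solutions of large prescribed area are obtained for general $f$ in \cite{bew}. These constructions do not allow one to choose the number or the location of the bubbles.

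The closest result to ours is due to del Pino and Rom\'an \cite{dpr}. For $\chi(M)<0$ and any zeros $p_1,\dots,p_n$ of $f$ {\em at which $D^2f$ is positive definite}, they construct for all small $\la$ a solution with $\la^2e^{u_\la}\wto8\pi\sum\delta_{p_i}$. The Hessian is used both to build their approximate solution and to solve their finite-dimensional problem.

In this paper we show that no assumption on the zeros is needed. They may be degenerate to infinite order, and $Z$ may be an arbitrary closed set. We also show that the topology of $Z$ produces many more solutions.

\medskip
To state the results, let $Z^{(k)}$ be the set of $k$-tuples $p=(p_1,\dots,p_k)$ of distinct points of $Z$. We always assume that $k\ge1$ and
\begin{equation}\label{k}
2k>\chi(M),
\end{equation}
which only excludes a single bubble on the sphere. Away from the bubbles our solutions are described by the singular problem
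\begin{equation}\label{Green}
\Delta_gG-fe^G+8\pi\sum_{j=1}^k\delta_{p_j}+\alpha=0\quad\mbox{in }M,
\end{equation}
introduced in \cite{dpr} for non-degenerate zeros.

\begin{lema}\label{lemaG}
For each $p\in Z^{(k)}$, Problem \eqref{Green} has exactly one solution $G_p\in C^2(M\setminus\{p_1,\dots,p_k\})$ such that $fe^{G_p}\in L^1(M)$ and $G_p+4\log d(\cdot,p_j)$ is of class $H^1$ near each $p_j$.
\end{lema}

We say that a sequence of solutions $u_\la$ of \eqref{EQ}, with $\la\to0$, {\em bubbles at} $p\in Z^{(k)}$ if
$$\la^2e^{u_\la}\wto8\pi\sum_{j=1}^k\delta_{p_j},\qquad u_\la\to G_p\ \mbox{ locally uniformly in }M\setminus\{p_1,\dots,p_k\}.$$
Let $\Sigma_1,\dots,\Sigma_n$ be distinct connected components of $Z$ and let $k=k_1+\dots+k_n$, $k_i\geq1$. A family of solutions $(u_\la)_{\la\in\Lambda}$ is {\em of type} $k_1\Sigma_1+\dots+k_n\Sigma_n$ if every sequence $\la\to0$ in $\Lambda$ has a subsequence along which $u_\la$ bubbles at some $p\in Z^{(k)}$ with exactly $k_i$ points in $\Sigma_i$. Here is our main result.

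\begin{teo}\label{main}
{\rm(a)} Let $\Sigma_1,\dots,\Sigma_n$ be any distinct components of $Z$, with $2n>\chi(M)$. Then there is a family of solutions $u_\la$ of \eqref{EQ}, defined for all small $\la>0$, of type $\Sigma_1+\dots+\Sigma_n$. Its bubbling points minimize over $\Sigma_1\times\dots\times\Sigma_n$ the renormalized energy $W$ defined in \eqref{W}. In particular, if $\Sigma_i=\{p_i\}$, for instance if the $p_i$ are isolated zeros, the whole family bubbles at $(p_1,\dots,p_n)$.

{\rm(b)} For any sequence of solutions which bubbles at some $p\in Z^{(k)}$ there are points $z_j\to p_j$ and scales $\ve_j$ such that, in normal coordinates centered at $z_j$,
\begin{equation}\label{profile}
u_\la(\ve_jy)+2\log(\la\ve_j)\to\log\frac8{(1+|y|^2)^2}
\end{equation}
locally uniformly in $\R^2$, and
\begin{equation}\label{scale}
\ve_j\asymp\frac{\la}{1+|\Delta_gf(z_j)|^{1/2}|\log\la|}.
\end{equation}
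If $D^2f(p_j)\ne0$, then
\begin{equation}\label{scale2}
\ve_j=\frac{\pi+o(1)}{2\sqrt{\Delta_gf(p_j)}}\,\frac\la{|\log\la|}.
\end{equation}
If $D^2f(p_j)$ is positive definite, one can take $z_j=p_j$.
\end{teo}

Here $\asymp$ means that the ratio stays between two positive constants. For non-degenerate zeros we recover the theorem of \cite{dpr}, except that the constant in \eqref{scale2} is $\pi/2$ times the one stated there. This factor appears in Step 6 of Section \ref{sec4}.

Let us call a component $\Sigma$ of $Z$ {\em essential} if some continuous map $\Sigma\to S^1$ is not homotopic to a constant, that is, if $\check H^1(\Sigma;\mathbb Z)\neq0$. A simple closed curve is essential, whether or not it is contractible in $M$.

\begin{teo}\label{multi}
Let $\Sigma_1,\dots,\Sigma_n$ be distinct components of $Z$ and let $k_i\ge1$ be integers whose sum $k$ satisfies \eqref{k}. Assume that $\Sigma_i$ is essential whenever $k_i\ge2$. Then there is a family of solutions $(u_\la)_{\la\in\Lambda}$ of type $k_1\Sigma_1+\dots+k_n\Sigma_n$, where $|\Lambda\cap(0,\la)|/\la\to1$ as $\la\to0$. If in addition
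\begin{equation}\label{T}
\frac{|\nabla f(x)|}{f(x)\,|\log f(x)|}\to\infty\quad\mbox{as }f(x)\to0^+,
\end{equation}
then $\Lambda$ contains all small $\la>0$.
\end{teo}

Condition \eqref{T} holds if $Z$ is a Morse--Bott minimum set, and also if $f$ is real analytic.

\begin{coro}\label{coro}
Let $N(\la)$ be the number of solutions of \eqref{EQ}. If $\chi(M)<0$ and $Z$ has at least $m$ components, then $N(\la)\ge2^m$ for all small $\la$. On any $M$, if $f$ is real analytic and $Z$ is infinite, then $N(\la)\to\infty$ as $\la\to0$.
\end{coro}

Neither \eqref{k} nor the topological assumption can simply be dropped. Indeed, on the round sphere the Kazdan--Warner identity $\int\nabla f\cdot\nabla x_3\,e^u=0$, see \cite{kw}, shows that \eqref{EQ} has no solution when $f$ is a monotone function of $x_3$. In that case $Z$ can be a point or a closed disc. It is natural to ask whether \eqref{T} can be dropped, and the answer is also negative.

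\begin{teo}\label{example}
On every $M$ there are a function $f\in C^\infty(M)$, $f\geq0$, whose zero set is a smooth simple closed curve, and a sequence $\la_m\to0$, such that no subsequence of $(\la_m)$ carries solutions of \eqref{EQ} bubbling at a point of $Z^{(2)}$.
\end{teo}

Our existence proof does not use a Lyapunov--Schmidt reduction. We compute the $\Gamma$-limit of the energy as a function of the measure $\la^2e^u$, and we transfer a min-max value of the limit back to \eqref{EQ}, in the spirit of Jerrard and Sternberg \cite{js}. By itself such a transfer does not locate the critical points. We localize it by a blow-up analysis for a slightly perturbed equation, which uses only that $f$ is non-negative and of class $C^3$. The density statement relies on a variant of Struwe's monotonicity trick \cite{st1}, which was also used in \cite{bgs}. That a hole gives room for any number of bubbles was discovered by del Pino, Kowalczyk and Musso \cite{dkm} for the Liouville equation in a planar domain.

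\section{The nonlinear Green's function and its energy}\label{sec2}

In this section we prove Lemma \ref{lemaG} and study the energy of $G_p$ as a function of $p$. Our statements are unaffected by a conformal change of $g$ which keeps $e^ug$ fixed. After solving a Poisson equation we may therefore assume that
$$\alpha=A\omega,\qquad A=-4\pi\chi(M),$$
where $\omega\ge0$ is smooth, $\int_M\omega=1$, and $\operatorname{supp}\omega\subset\{f>0\}$. Then $g$ is flat in the neighborhood $O=M\setminus\operatorname{supp}\omega$ of $Z$, where we use Euclidean coordinates. We fix $r_1<e^{-2}$ such that $B(p,2r_1)$ is a Euclidean disc in $O$ for all $p\in Z$. Condition \eqref{k} says that $A+8\pi k>0$. Writing $\av u=\int_M\omega u$, Taylor's formula and Jensen's inequality give
\begin{equation}\label{basic}
f\le C\operatorname{dist}(\cdot,Z)^2,\qquad\int_Mfe^u\ge C^{-1}e^{\av u}.
\end{equation}
We shall often use the following consequence of the Moser--Trudinger inequality: if $u_m\wto u$ in $H^1$, then $e^{u_m}\to e^u$ in $L^q$ for all $q<\infty$.

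Let $\Gamma(x,y)$ be the symmetric function defined by $-\Delta_x\Gamma=8\pi(\delta_y-\omega)$ and $\av{\Gamma(\cdot,y)}=0$. For $p\in Z^{(k)}$ we set $\Gamma_p=\sum_j\Gamma(\cdot,p_j)$. The function $\gamma_j=\Gamma_p+4\log|x-p_j|$ is harmonic near $p_j$. For $H\in H^1(M)$ we define
\begin{equation}\label{W}
\begin{aligned}
J_p(H)={}&\int_M\Big(\frac12|\nabla H|^2+fe^{\Gamma_p+H}\Big)-(A+8\pi k)\av H\\
&-4\pi\sum_j\gamma_j(p_j)-8\pi k(1+\log\pi),\\
W(p)={}&\inf_{H^1(M)}J_p .
\end{aligned}
\end{equation}

Let $M_r=M\setminus\bigcup_jB(p_j,r)$, and denote by $\bar G_j(r)$ the mean of $G$ on $\partial B(p_j,r)$. For $G=\Gamma_p+H$ with $H\in H^1(M_r)$ we put
$$J^r_p(G)=\int_{M_r}\Big(\frac12|\nabla G|^2+fe^G\Big)-A\av G-8\pi\sum_j\big[\bar G_j(r)+\log(\pi r^2)+1\big].$$
Integration by parts gives
$$\int_{M_r}\nabla\Gamma_p\cdot\nabla\varphi=-8\pi k\av\varphi+\sum_j\Big[8\pi\bar\varphi_j(r)-\int_{\partial B(p_j,r)}(\varphi-\bar\varphi_j(r))\,\partial_r\gamma_j\Big].$$
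Taking $\varphi=\Gamma_p$ and $\varphi=H$ we find
\begin{equation}\label{renorm}
J_p^r(G)=J_p(H;M_r)+O(r)\big(1+\|\nabla H\|_{L^2(M_r)}\big),
\end{equation}
where $J_p(H;M_r)$ is $J_p(H)$ with the integral restricted to $M_r$. The same holds with a different radius at each point.

For $\rho<r_1$ let $\theta(r)=-2\log(\log r/\log\rho)$ if $r<\rho$ and $\theta(r)=0$ if $r\geq\rho$, and set $\Theta_p=\sum_j\theta(d(\cdot,p_j))$. Then $\Theta_p\le0$, $\av{\Theta_p}=0$ and $\|\nabla\Theta_p\|_2^2\le C/|\log\rho|$. By \eqref{basic},
\begin{equation}\label{ui}
fe^{\Gamma_p+\Theta_p}\le\frac{C_\rho}{|x-p_j|^2\log^2|x-p_j|}\quad\mbox{near }p_j,
\end{equation}
locally uniformly for $p\in Z^{(k)}$. The right hand side is integrable.

\begin{proof}[Proof of Lemma \ref{lemaG}]
The functional $J_p$ is convex and lower semicontinuous. It is coercive by \eqref{basic}, and finite at $\Theta_p$. Hence it has a minimizer $H_p$, and $G_p=\Gamma_p+H_p$ has the required properties. If $G'$ is another such solution, then $\varphi=G_p-G'\in H^1(M)$ satisfies $\Delta\varphi=f(e^{G_p}-e^{G'})\in L^1(M)$. Testing against $\arctan\varphi$ we get $\varphi=0$.
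\end{proof}

\begin{lema}\label{lemaW}
The function $W$ is continuous on $Z^{(k)}$, and for $k\ge2$
\begin{equation}\label{collision}
W(p)\le C+\log\min_{i\ne j}d(p_i,p_j).
\end{equation}
Given $\sigma>0$ and a compact symmetric set $P\subset Z^{(k)}$, for every small $\rho$ there is a continuous symmetric map $P\ni p\mapsto S_p\in C^1(M)$ with $J_p(S_p+\Theta_p)\le W(p)+\sigma$.
\end{lema}

\begin{proof}
Coercivity and Fatou's lemma show that $W$ is lower semicontinuous. For small $\rho$ we have
$$J_p(H_p+\Theta_p)\le W(p)+\|\nabla H_p\|_2\|\nabla\Theta_p\|_2+\|\nabla\Theta_p\|_2^2<W(p)+\sigma .$$
We truncate $H_p$ from above and then mollify it. By \eqref{ui} and dominated convergence we obtain a smooth $S$ with $J_p(S+\Theta_p)<W(p)+\sigma$. By \eqref{ui} again, $p'\mapsto J_{p'}(S+\Theta_{p'})$ is continuous. Thus $W$ is continuous, and the same $S$ works in a neighborhood of $p$. It follows that $\|\nabla H_p\|_2$ is bounded on $P$, so a single $\rho$ serves for all $p\in P$. Since $J_p$ is convex, a partition of unity and an average over permutations yield $S_p$.

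To prove \eqref{collision}, let $d(x)=\min\{r_1,d(x,p_1),\dots,d(x,p_k)\}$ and take $G=\ell(d)$, where $\ell(s)=-4\log s-2\log|\log s|$. Then $G-\Gamma_p\in H^1(M)$, while $\av G$ and $\int fe^G$ are bounded independently of $p$. By the coarea formula,
$$\frac12\int_{M_r}|\nabla G|^2=\frac12\int_r^{r_1}\ell'(s)^2\,\mathcal H^1(\{d=s\})\,ds .$$
We always have $\mathcal H^1(\{d=s\})\le2\pi ks$. If $s\ge\min_{i\ne j}d(p_i,p_j)$, two of the circles overlap and the bound improves to $(2\pi k-1)s$. Now $s|\ell'(s)|\ge3$, and
$$\pi\int_r^{r_1}s\,\ell'(s)^2ds-8\pi\big(\ell(r)+2\log r\big)=O(1)\quad\mbox{as }r\to0.$$
Since $W(p)\le\lim_{r\to0}J_p^r(G)$ by \eqref{renorm}, the estimate follows.
\end{proof}

\section{A first approximation and the limit of the energy}\label{sec3}

Solutions of \eqref{EQ} are the critical points in $H^1(M)$ of
$$E_\la(u)=\int_M\Big(\frac12|\nabla u|^2+fe^u-\la^2e^u\Big)-A\av u+16\pi k\log\la .$$
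We regard $\la^2e^u$ as a measure. All measures are non-negative, carry the weak topology, and $|\mu|$ denotes the total mass. Let $\X$ be the set of measures $\mu=\sum_{j=1}^kv_j\delta_{p_j}$ with $v_j>0$ and $p\in Z^{(k)}$. We will see that the limit of $E_\la$ is
$$\E(\mu)=\sum_{j=1}^k(8\pi\log v_j-v_j)+W(p).$$
By Lemma \ref{lemaW}, $\E$ is continuous on $\X$ and the sets $\{\E\ge t\}$ are compact.

\begin{lema}\label{upper}
For every compact $Y\subset\X$ there are continuous maps $U_\la:Y\to H^1(M)$ such that, uniformly on $Y$ as $\la\to0$,
$$\la^2e^{U_\la(\mu)}\wto\mu,\qquad E_\la(U_\la(\mu))\le\E(\mu)+o(1).$$
\end{lema}

\begin{proof}
Fix $\sigma>0$ and $R>1$, and let $G=\Gamma_p+S_p+\Theta_p$ be given by Lemma \ref{lemaW}. Near $p_j$ we have $G=-4\log r+\theta(r)+T_j(x)$, where $r=|x-p_j|$ and $T_j$ is bounded in $C^1$. We choose
$$\ve_j^2=\pi\la^2v_j^{-1}e^{T_j(p_j)+\theta(\la)},\qquad s_j=R\ve_j,\qquad B_j=B(p_j,s_j).$$
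We set $U=G$ outside these discs, and
$$U=-4\log s_j+\theta(s_j)+T_j+2\log\frac{\ve_j^2+s_j^2}{\ve_j^2+r^2}\quad\mbox{in }B_j.$$
This depends continuously on $\mu$. As $\la\to0$ we have $\theta(s_j)-\theta(\la)\to0$ and $\theta(\la)\to-\infty$. By \eqref{basic}, $\int_{B_j}fe^U\le C_Re^{\theta(s_j)}\to0$. Up to errors $O(R^{-2})+o(1)$, the measure $\la^2e^U$ has mass $v_j$ in $B_j$ and no mass elsewhere, and
$$\frac12\int_{B_j}|\nabla U|^2=16\pi\log R-8\pi=8\pi\Big[\log\frac{v_j}{\la^2}-\bar G_j(s_j)-\log(\pi s_j^2)-1\Big].$$
From \eqref{renorm} we get $E_\la(U)\le\E(\mu)+\sigma+O(R^{-2})+o(1)$. A diagonal choice of $\sigma$ and $R$ finishes the proof.
\end{proof}

For the lower bound we use the inequality of Carleson and Chang \cite{cc}, see also \cite{bcm}: on a Euclidean disc $B$ of radius $r$,
\begin{equation}\label{CC}
\frac12\int_B|\nabla w|^2\ge8\pi\Big[\log\int_Be^w-\log(\pi r^2)-1\Big]\quad\mbox{for all }w\in H^1_0(B).
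\end{equation}
We apply it in several disjoint discs, as in the improved inequality of Chen and Li \cite{cl2}. Let $\mathcal O$ be the open set of measures whose support contains at least $k$ points of $O$. We will also need the perturbed equation
\begin{equation}\label{pert}
\Delta u+(\la^2h_\la-f)e^u+\alpha=0,\qquad h_\la\to1\mbox{ in }C^3(M).
\end{equation}

\begin{lema}\label{lower}
Assume that, along a sequence $\la\to\la_*\ge0$, we have $\la^2e^{u_\la}\wto\mu\in\mathcal O$ and $E_\la(u_\la)\le C$.

{\rm(a)} If $\la_*>0$, then $u_\la$ is bounded in $H^1(M)$.

{\rm(b)} If $\la_*=0$, then $\mu=\sum v_j\delta_{p_j}\in\X$. Along a subsequence, $u_\la\wto G$ in $H^1_{loc}(M\setminus\{p_1,\dots,p_k\})$ and $fe^{u_\la}\wto fe^G+\sum\tau_j\delta_{p_j}$, where $G-\Gamma_p\in H^1(M)$, $\tau_j\ge0$, and
$$\liminf E_\la(u_\la)\ge\E(\mu)+\sum_j\tau_j .$$

{\rm(c)} If in {\rm(b)} the functions $u_\la$ solve \eqref{pert}, then $G=G_p$, the convergence is locally uniform, and $v_j=8\pi+\tau_j$.
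\end{lema}

\begin{proof}
Take $l\ge k$ distinct points $p_j\in O\cap\operatorname{supp}\mu$, disjoint Euclidean discs $B(p_j,r)\subset O$, and $\rho<r$. Let $\tilde u$ be obtained from $u=u_\la$ by harmonic replacement in these discs. Applying \eqref{CC} to $u-\tilde u$ we get
\begin{equation}\label{low}
\begin{aligned}
E_\la(u)+16\pi&(l-k)\log\la\ge\int_M\Big(\frac12|\nabla\tilde u|^2+fe^u-\la^2e^u\Big)-A\av u\\
&+8\pi\sum_{j=1}^l\Big[\log\int_{B(p_j,\rho)}\la^2e^u-\sup_{B(p_j,\rho)}\tilde u-\log(\pi r^2)-1\Big].
\end{aligned}
\end{equation}
The mean value property and Poincar\'e's inequality give $\sup_{B(p_j,\rho)}\tilde u\le\av u+C\|\nabla\tilde u\|_2$. Since $A+8\pi l>0$, we see from \eqref{basic} that the right hand side of \eqref{low} is at least
$$C^{-1}\Big(\|\nabla\tilde u\|_2^2+|\av u|+\int_Mfe^u\Big)-C.$$
So these three quantities are bounded. The bounds on $\av u$ and $E_\la(u)$ imply (a).

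If $\la_*=0$, we also deduce that $l=k$ and that $\int f\,d\mu=0$. Thus $\mu\in\X$, and the limits in (b) exist along a subsequence. Letting $\la\to0$ and then $\rho\to0$ in \eqref{low} we obtain
$$\liminf E_\la(u_\la)\ge J_p^r(G)+\sum_j(8\pi\log v_j-v_j+\tau_j).$$
Now let $r\to0$. By \eqref{renorm}, $H=G-\Gamma_p$ has finite Dirichlet integral. Hence $H\in H^1(M)$ and $J^r_p(G)\to J_p(H)\ge W(p)$. This proves (b).

In case (c), elliptic estimates give $C^1_{loc}$ convergence, and $\Delta H=fe^G-(A+8\pi k)\omega$ away from the $p_j$. Since points have zero capacity, this equation holds in $M$, and so $G=G_p$. Testing \eqref{pert} and \eqref{Green} against a cut-off function equal to one near $p_j$, we find $v_j-\tau_j=8\pi$.
\end{proof}

\section{The solutions near a bubbling point}\label{sec4}

We show next that the lower bound in Lemma \ref{lower} is attained by solutions of \eqref{pert}, and we identify the excess $v_j-8\pi$.

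\begin{prop}\label{blow}
Let $u_\la$ solve \eqref{pert} along a sequence $\la\to0$. Assume that $\la^2e^{u_\la}\wto\mu=\sum v_j\delta_{p_j}\in\X$ with $v_j\le8\pi+\frac1{100}$, and that $u_\la\to G_p$ locally uniformly away from the $p_j$. Then $v_j\geq8\pi$ and
\begin{equation}\label{energy}
E_\la(u_\la)\to\E(\mu)+|\mu|-8\pi k .
\end{equation}
There are points $z_j\to p_j$ such that
\begin{equation}\label{points}
\frac{f(z_j)}{\la^2}\to1-\frac{8\pi}{v_j},\qquad|\nabla f(z_j)|\le C\la^2|\log\la|,\qquad e^{u_\la}\le C\sum_jd(\cdot,z_j)^{-4}.
\end{equation}
If all $v_j$ equal $8\pi$, the conclusions of Theorem \ref{main}{\rm(b)} hold.
\end{prop}

\begin{proof}
We work near one point $p_j$ and drop the indices $j$ and $\la$. The centers and scales defined below do not depend on a choice of subsequence, so we may pass to subsequences freely. Let $K=\la^2h-f$. As in Lemma \ref{lower}(c), the limit of $fe^u$ has an atom of mass $v-8\pi\ge0$ at $p$. Thus we can fix a small disc $D=B(p,8r_0)$, on which $-\Delta u=Ke^u$, such that
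$$\int_D\la^2he^u\le8\pi+\frac1{50},\qquad\int_Dfe^u\le\frac1{50}.$$
Let $x_\la$ be a maximum point of $u$ in $\bar D$. We define $\ve\to0$ by $\la^2\ve^2e^{u(x_\la)}=8$, and put
$$\delta=\ve/\la,\qquad t_0=\log\ve=-L,\qquad t_1=\log r_0 .$$
For the moment the origin is $x_\la$. We write $r=|x|=e^t$, denote means over circles by a bar, and set
$$\psi(t)=\bar u(r)+4t,\qquad\beta(r)=\int_{B_r}Ke^u,\qquad\mbox{so that}\quad\psi'=4-\frac\beta{2\pi}.$$
Note that $\psi(t_1)=O(1)$ and $-\frac1{100}\le\psi'\le C$.

\medskip
STEP 1. {\em The first bubble carries almost all the mass.}
The function $w(y)=u(\ve y)+2\log(\la\ve)$ satisfies
$$-\Delta w=(h-F)e^w\le16,\qquad w\le w(0)=\log8,\qquad F(y)=\la^{-2}f(\ve y).$$
Hence $\bar w(r)\ge\log8-4r^2$, so $w$ is bounded in $L^1_{loc}$ and $e^{\psi(t_0)}\asymp\delta^2$. The lower bound for $\psi'$ gives $\delta^2\le C\ve^{-1/100}$, and therefore $\ve^3/\la^2\to0$. Thus, on compact sets, $F$ differs by $o(1)$ from its Taylor polynomial of degree two. These polynomials are bounded, because $\int Fe^w\le1$ and $w\ge-C$ on half of the unit disc. We conclude that $F\to F_0$ locally uniformly, where $F_0\ge0$ is a polynomial of degree at most two, and that $w\to w_0$ in $C^1_{loc}$, with
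$$-\Delta w_0=(1-F_0)e^{w_0},\qquad\int_{\R^2}(1+F_0)e^{w_0}<\infty .$$

We claim that $m:=\int e^{w_0}\ge8\pi$. Suppose first that $F_0$ is a constant $s$. Then $s<1$, since otherwise $w_0$ would be subharmonic and bounded above, hence constant. By \cite{cl1}, all solutions of $-\Delta w=e^w$ in $\R^2$ with $e^w\in L^1$ are translations and dilations of the profile in \eqref{profile}. Therefore
\begin{equation}\label{w0}
w_0=\log\frac8{(1+(1-s)|y|^2)^2},\qquad m=\frac{8\pi}{1-s}.
\end{equation}
If $F_0$ is not constant, it dominates the square of a non-constant affine function, so $\overline{\log F_0}\ge2\log r-C$. Also $\bar w_0\ge-\frac m{2\pi}\log r-C$ for $r\geq1$. By Jensen's inequality $\int_1^\infty r^{3-m/2\pi}dr<\infty$, that is, $m>8\pi$. (Compare \cite{st2,li1}.)

It follows that for a large fixed $R$ the measure $\la^2he^u$ has mass at most $\frac1{25}$ in $D\setminus B_{R\ve/4}$, and that $|\beta-8\pi|\le\frac1{25}$ for $R\ve\le r\le r_0$. Consequently, on $[t_0,t_1]$,
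\begin{equation}\label{slow}
|\psi(t)-\psi(t')|\le C+\frac{|t-t'|}{100},\qquad\mbox{and}\qquad|\log\delta^2|\le C+\frac L{100}.
\end{equation}

\medskip
STEP 2. {\em An upper bound.}
Green's representation gives
\begin{equation}\label{rep}
u(x)-\bar u(|x|)=\frac1{2\pi}\int_D\log\frac{\max(|x|,|y|)}{|x-y|}\,Ke^u\,dy+\mathfrak h(x)-\mathfrak h(0),
\end{equation}
where $\mathfrak h$ is harmonic and uniformly bounded in $D$. The kernel is at least $-\log2$, and it is at most $\log2$ unless $|x|/2\le|y|\le2|x|$. Hence, for $R\ve\le r\le r_0$ and $r/2\le|x|\le2r$,
$$u(x)\le\bar u(r)+C+\frac1{2\pi}\int_{r/4<|y|<4r}\log\frac{8r}{|x-y|}\,\la^2he^u\,dy .$$
The measure in this integral has mass at most $\frac1{25}$. As in Brezis and Merle \cite{bm}, Jensen's inequality shows that the mean of $e^{2(u-\bar u(r))}$ over $\{r/2\le|x|\le2r\}$ is bounded. Moreover $\la^2r^2e^{\bar u(r)}\le C$ by \eqref{slow}. Using the Cauchy--Schwarz inequality in \eqref{rep} for $|x|=r$, we get $u\le\bar u+C$. For $r\le R\ve$ this holds by Step 1. Thus, for $\ve\le r\le r_0$,
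\begin{equation}\label{up}
e^u\le Cr^{-4}e^{\psi}\le Cr^{-4}\min\big\{r^{-1/100},\ \delta^2(r/\ve)^{1/100}\big\}.
\end{equation}

\medskip
STEP 3. {\em Choice of the center.}
Let $z$ be the barycenter of $e^u$ in $D$. By \eqref{up}, $|z-x_\la|\le C\ve$. From now on {\em the origin is $z$}. The bounds on $\psi$ and $\beta$, and \eqref{slow}--\eqref{up}, remain valid with the same proofs.

Multiplying the equation by $\nabla u$ and integrating over $D$, we get $\int_De^u\nabla K=O(1)$. When we expand $\nabla K$ around the barycenter, the linear term drops out. Hence
\begin{equation}\label{grad}
|\nabla K(0)|+|\nabla f(0)|\le C\la^2\Big(1+\int_D|x|^2e^u\Big)\le C\la^2\ve^{-1/100}.
\end{equation}
By Step 1, $f(0)\le C\la^2$. Expanding $f(x)+f(-x)\ge0$ for $|x|=\la^{2/3}$, we find $D^2f(0)\ge-C\la^{2/3}$. So for a large fixed $C'$ the form
$$Q(x)=\tfrac12D^2f(0)[x,x]+C'\la^{2/3}|x|^2$$
is positive definite. Its mean is $\bar Q=ar^2$, where $4a=\Delta f(0)+O(\la^{2/3})$. Let us write $K=K(0)-Q+P$. From \eqref{slow} and \eqref{grad},
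$$|P|+r|\nabla P|\le C\big(\la^2\ve^{-1/100}r+\la^{2/3}r^2+r^3\big)\le C(\ve+r)^{13/5}.$$
We introduce on $[t_0,t_1]$ the functions
$$q(t)=ae^{\psi(t)},\qquad b(t)=r^{1/2}+(\ve/r)^{1/2}.$$
Then \eqref{up} gives
\begin{equation}\label{errors}
r^2|K+Q|e^u+\int_{B_r}\big(|P|+|x||\nabla P|\big)e^u\le Cb,\qquad r^2Qe^u\le Cq .
\end{equation}
Since $Q=K(0)+P-K$, we have $\int_{B_{r_0}}Qe^u\le C$. On the other hand $Q\ge ax_1^2$ after a rotation, so $r^2\,\overline{Qe^u}\ge C^{-1}q$ by Jensen's inequality. As $\psi'$ is bounded, we obtain
\begin{equation}\label{L1}
\int_{t_0}^{t_1}(q+b)\,dt\le C,\qquad q+b\le C .
\end{equation}

We return to \eqref{rep}. For $|y|\notin[|x|/2,2|x|]$, both the kernel and $|x|$ times its $x$-gradient are $O(\min\{|x|/|y|,|y|/|x|\})$. In the remaining annulus their singularities are integrable. Moreover $(q+b)(t')\le Ce^{|t-t'|/2}(q+b)(t)$. Summing over dyadic annuli and using \eqref{errors} we get
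\begin{equation}\label{osc}
|u-\bar u|+r|\nabla(u-\bar u)|\le C(q+b),\qquad\ve\le r\le r_0 .
\end{equation}

\medskip
STEP 4. {\em The neck.}
Pohozaev's identity in $B_r$ reads
\begin{equation}\label{poho}
r\int_{\partial B_r}\Big(u_r^2-\frac12|\nabla u|^2+Ke^u\Big)=2\beta+\int_{B_r}(x\cdot\nabla K)\,e^u .
\end{equation}
By \eqref{errors} and \eqref{osc}, the left hand side is $\beta^2/4\pi+O(q+b)$. Hence
$$\beta\psi'=4\int_{B_r}Qe^u+O(q+b).$$
For $r\ge R\ve$ we know that $\beta$ is close to $8\pi$, while for $r\le R\ve$ the function $b$ is bounded below. Since $Q\ge0$, we deduce that on $[t_0,t_1]$
\begin{equation}\label{two}
-C(q+b)\le\psi'(t)\le C\Big(q+b+q(t_0)+\int_{t_0}^tq\Big).
\end{equation}
By \eqref{L1}, the first inequality gives
\begin{equation}\label{mono}
\psi(t)\le\psi(t')+C\quad\mbox{for }t\le t' .
\end{equation}
In particular $\psi\le C$ and $\delta\le C$. Together with \eqref{up} and \eqref{grad}, this proves the last two assertions in \eqref{points}.

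Next, by \eqref{errors} and \eqref{osc},
$$\psi''=-r^2\,\overline{Ke^u}=qe^{O(q+b)}+O(b).$$
Let $\psi_1$ be the second primitive of the last term with $\psi_1=\psi_1'=0$ at $t_0/2$. Then $|\psi_1|+|\psi_1'|\le Cb$, and $\phi=\psi-\psi_1$ solves
\begin{equation}\label{ode}
\phi''=ae^{\phi+\xi},\qquad|\xi|\le C(q+b)\le C .
\end{equation}
If $\phi''\ge a'e^\phi$ on $[t-d,t+d]$ with $a'>0$, comparison with the solution $\log\frac{\pi^2}{2a'd^2}-2\log\cos\frac{\pi(\cdot-t)}{2d}$ shows that $a'e^{\phi(t)}\le\pi^2/2d^2$. Thus $q\le C/t^2$ for $t\ge t_0/2$, and then for all $t$ by \eqref{mono}. Inserting this in \eqref{two} we arrive at
\begin{equation}\label{neck}
q\le\frac C{t^2},\qquad|\psi'|\le\frac C{|t|}+Cb,\qquad|\phi'(t_0)|\le CL^{-3/2}.
\end{equation}
For the last bound we used \eqref{two} at $t=t_0+\sqrt L$ and integrated \eqref{ode} back to $t_0$.

Since $a\delta^2\le Cq(t_0)\to0$, the polynomial $F_0\ge0$ has no quadratic part. Hence it is a constant $s$, and \eqref{w0} holds. By \eqref{up} and dominated convergence, $v=8\pi/(1-s)$ and $|z-x_\la|=o(\ve)$. This completes the proof of \eqref{points}, and gives \eqref{profile} when $v=8\pi$.

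\medskip
STEP 5. {\em The energy.}
In this step $\approx$ denotes equality up to errors which vanish when first $\la\to0$ and then $R\to\infty$, $r\to0$. From \eqref{w0},
$$\frac12\int_{B_{R\ve}}|\nabla u|^2\approx8\pi\log\big((1-s)R^2\big)-8\pi,\qquad\psi(\log R\ve)\approx\log\frac{8\delta^2}{(1-s)^2}.$$
From \eqref{osc} and \eqref{neck},
\begin{align*}
\frac12\int_{B_r\setminus B_{R\ve}}|\nabla u|^2&\approx\pi\int_{\log R\ve}^{\log r}(\psi'-4)^2dt\\
&\approx16\pi\log\frac r{R\ve}-8\pi\big[\psi(\log r)-\psi(\log R\ve)\big].
\end{align*}
Adding these relations,
$$\frac12\int_{B_r}|\nabla u|^2\approx8\pi\Big[\log\frac v{\la^2}-\bar u(r)-\log(\pi r^2)-1\Big].$$
Also $\int_{B_r}(f-\la^2)e^u\approx-8\pi$. Hence $E_\la(u)\approx J_p^r(G_p)+\sum_j(8\pi\log v_j-8\pi)$, and \eqref{energy} follows from \eqref{renorm}.

\medskip
STEP 6. {\em The scale.}
Let $v=8\pi$. By \eqref{ode} and \eqref{neck}, $\phi(t_0+\log R)-\phi(t_0)\to0$ for each fixed $R$. Hence $e^{\phi(t_0)}=8\delta^2(1+o(1))$. For $0\le y\le1-|t_1|/L$ we set
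$$\Phi(y)=\phi(t_0+Ly)-\phi(t_0),\qquad\nu=L\big(ae^{\phi(t_0)}/2\big)^{1/2}=(1+o(1))\sqrt{4a}\,\delta L .$$
Then $\Phi''=2\nu^2e^{\Phi+\xi}$, $\Phi(0)=0$ and $\Phi'(0)\to0$. Here $\xi$ is bounded and tends to zero for $0<y<1$. By \eqref{neck}, $\nu^2e^\Phi\le C(1-y)^{-2}$. So we may assume that $\nu\to\nu_0<\infty$. By continuous dependence, $\Phi(y)\to-2\log\cos\nu_0y$ as long as $\nu_0y<\pi/2$, and the last bound forces $\nu_0\le\pi/2$.

If $\nu_0<\pi/2$, then $\Phi$ is bounded on its whole interval. Since $\phi(t_1)=O(1)$, we get $\delta\asymp1$ and $aL^2\le C$. If $\nu_0=\pi/2$, then $\delta\asymp1/(\sqrt aL)$, and $\delta\le C$. In both cases $\delta\asymp(1+\sqrt aL)^{-1}$. Hence $L/|\log\la|\to1$, and \eqref{scale} holds. If $D^2f(p)\ne0$, then $aL^2\to\infty$, so $\nu_0=\pi/2$, which is \eqref{scale2}. Finally, if $D^2f(p)$ is positive definite, then $|z-p|\le C|\nabla f(z)|=o(\ve)$.
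\end{proof}

\section{A min-max value for the limit problem}\label{sec5}

Let $\Sigma_i$ and $k_i$ be as in Theorem \ref{multi}. Theorem \ref{main} corresponds to $k_1=\dots=k_n=1$. Whenever $k_i\ge2$ we fix a map $\vartheta_i:\Sigma_i\to S^1\subset\mathbb C$ which is not null-homotopic, and extend it continuously to a neighborhood of $\Sigma_i$. A component of a compact metric space is a decreasing intersection of open and closed subsets. So we can fix disjoint sets $Z_i\supset\Sigma_i$, open and closed in $Z$, inside these neighborhoods.

Let $X$ be the set of $\mu\in\X$ with exactly $k_i$ atoms in each $Z_i$. It is open and closed in $\X$. Let $\hat X$ be the closed set of measures supported in $\bigcup Z_i$ whose support has at most $k_i$ points in $Z_i$. Setting $\E=-\infty$ on $\hat X\setminus X$, we obtain a continuous function $\E:\hat X\to[-\infty,\infty)$. We consider the moment map $\Pi:\hat X\to\R^{2k-n}$,
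$$\Pi(\mu)=\Big(\mu(Z_i)-8\pi k_i,\ \int_{Z_i}\vartheta_i\,d\mu,\ \dots,\ \int_{Z_i}\vartheta_i^{k_i-1}d\mu\Big)_{i=1,\dots,n}.$$

Its zeros are found by a classical argument. Suppose that $v_j\ge0$ and $\zeta_j\in S^1$, $1\le j\le k_i$, satisfy $\sum v_j=8\pi k_i$ and $\sum v_j\zeta_j^l=0$ for $1\le l<k_i$. Then the square matrix with entries $(v_j/8\pi k_i)^{1/2}\zeta_j^l$, $0\le l<k_i$, is unitary. It follows that all $v_j$ equal $8\pi$ and that the $\zeta_j$ are the vertices of a regular $k_i$-gon. Thus $\Pi^{-1}(0)$ is a compact subset of $X$. It is not empty, since each $\vartheta_i$ is onto. Let
$$c_0=\min\{\E(\mu):\Pi(\mu)=0\},$$
and fix $T$ such that $|\mu|<T$ whenever $\E(\mu)\ge c_0-2$. We call a continuous map $\tilde\Pi:\hat X\to\R^{2k-n}$ {\em admissible} if $\tilde\Pi=\Pi$ on $\{\E\le c_0-2\}$, and we define
\begin{equation}\label{c}
c=\sup\big\{t:\mbox{ some admissible map has no zero in }\{\E\le t\}\big\}.
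\end{equation}

\begin{lema}\label{minmax}
We have $c_0\le c\le\max_X\E$. If all $k_i$ equal $1$, then
$$c=k(8\pi\log8\pi-8\pi)+\min_{Z_1\times\dots\times Z_n}W .$$
\end{lema}

\begin{proof}
The map $\Pi$ is admissible, so $c\ge c_0$. Let $\tilde\Pi$ be admissible. Through $\mu=\sum v_j\delta_{p_j}$ we regard $\Pi$ and $\tilde\Pi$ as functions of $(v,p)\in[0,T]^k\times\prod Z_i^{k_i}$. They agree when $v\in\partial[0,T]^k$.

If all $k_i$ equal $1$, the stated value is $c_0$. Fix a minimizer $p$ of $W$. By Brouwer's theorem $\tilde\Pi(\cdot,p)$ has a zero, and there $\E\le c_0$. Hence $c=c_0$.

In the general case it suffices to show that $\tilde\Pi$ has a zero. Suppose it has none. By Tietze's theorem we extend $\tilde\Pi-\Pi$ to $[0,T]^k\times M^k$, keeping it zero for $v\in\partial[0,T]^k$. The formula for $\Pi(v,p)$ makes sense for $p$ near $\prod\Sigma_i^{k_i}$. So there are connected open neighborhoods $O_i$ of $\Sigma_i$ such that $\tilde\Pi$ is defined and has no zero on $[0,T]^k\times\prod O_i^{k_i}$. If $k_i\ge2$, then $\vartheta_i$ does not lift to a real function on $O_i$. Hence it has non-zero degree along some loop in $O_i$. We freeze one point in each $O_i$ and let the other $k_i-1$ points run along that loop. Then $\tilde\Pi$ becomes a map without zeros on the $(2k-n)$-dimensional manifold $[0,T]^k\times(S^1)^{k-n}$, equal to $\Pi$ on the boundary.

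To reach a contradiction we check that $\Pi$ has non-zero degree there. By multiplicativity we may use $\zeta_j=\vartheta_i(p_j)$ as variables and treat each $i$ separately. There are then $(k_i-1)!$ zeros. They differ by permutations of the pairs $(v_j,\zeta_j)$, which preserve the orientation, so they have the same index. They are also non-degenerate. Indeed, a covector annihilating the range of the differential is a real trigonometric polynomial of degree at most $k_i-1$ with $2k_i-1$ zeros, counted with multiplicity, and so it vanishes.
\end{proof}

\section{The deformation argument}\label{sec6}

We keep the notation of Section \ref{sec5} and fix $0<\eta<10^{-3}$. Let $\mathcal M$ be the compact space of measures of mass at most $T$, and let $Y=\{\mu\in X:\E\ge c-1\}$. By Tietze's theorem there is $\hat\E\in C(\mathcal M)$ which equals $\E$ on $Y$, and equals $c-1$ on $\mathcal M\cap(\X\setminus Y)$, on $\mathcal M\setminus\mathcal O$ and on $\{|\mu|=T\}$. By the Stone--Weierstrass theorem there is a polynomial $\Psi$ in finitely many quantities $\int\varphi\,d\mu$, with $\varphi\in C^\infty(M)$, such that $|\Psi-\hat\E|\le\eta$ on $\mathcal M$. We set $\Psi_\la(u)=\Psi(\la^2e^u)$ and
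$$\mathcal R_\la=\big\{u\in H^1(M):\ \la^2e^u\in\mathcal M,\ E_\la(u)\le c+\eta,\ \Psi_\la(u)\ge c-5\eta\big\}.$$
We speak of the {\em good case} if all $k_i$ equal $1$, or if \eqref{T} holds.

\begin{prop}\label{exist}
The set $\Lambda_\eta$ of those $\la$ for which $\mathcal R_\la$ contains a solution of \eqref{EQ} has density one at $0$. In the good case it contains all small $\la>0$.
\end{prop}

\begin{proof}
STEP 1. {\em Compactness.}
For $u\in\mathcal R_\la$ the measure $\la^2e^u$ lies in the compact subset $\{\hat\E\ge c-6\eta\}$ of $\mathcal O$, so Lemma \ref{lower} applies. Suppose that $\la_m\to\la_*>0$, $u_m\in\mathcal R_{\la_m}$ and $E_{\la_m}'(u_m)+s_m\Psi'_{\la_m}(u_m)\to0$, with $s_m$ bounded. Then $u_m$ is bounded in $H^1$, and a subsequence converges strongly by the compactness of $u\mapsto e^u$. In particular $\Lambda_\eta$ is closed in $(0,\infty)$. If instead $\la\to0$ and $u_\la\in\mathcal R_\la$, then along a subsequence
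\begin{equation}\label{limit}
\la^2e^{u_\la}\wto\mu\in X,\qquad c-6\eta\le\E(\mu)\le\liminf E_\la(u_\la),\qquad\sum\tau_j\le7\eta .
\end{equation}

Suppose moreover that $E_\la'(u_\la)+s_\la\Psi_\la'(u_\la)=0$ with $s_\la\to0$. This equation has the form \eqref{pert}. By Lemma \ref{lower}(c), Proposition \ref{blow} applies. Taking $s_\la=0$, we see that
\begin{equation}\label{mass1}
\mbox{solutions of \eqref{EQ} in $\mathcal R_\la$ satisfy }\ \la^2\int_Me^u\ge8\pi k-o(1).
\end{equation}
Next assume that $E_\la(u_\la)\to c$ and $\Psi_\la(u_\la)\le c-3\eta$. Then $\E(\mu)\le c-2\eta$, and \eqref{energy} gives $|\mu|\ge8\pi k+2\eta$. So some $v_j$ exceeds $8\pi$. This is impossible in the good case. If \eqref{T} holds, it contradicts \eqref{points}. If all $k_i$ equal $1$, then \eqref{energy} reads $c=\sum(8\pi\log v_j-8\pi)+W(p)$ with all $v_j\ge8\pi$, which contradicts Lemma \ref{minmax}.

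We have thus shown that there is $s_0\in(0,1)$ with the following property. If $\la$ is small and $u\in\mathcal R_\la$ satisfies
\begin{equation}\label{bad}
E'_\la(u)+s\Psi_\la'(u)=0,\quad|s|\le s_0,\quad|E_\la(u)-c|\le s_0,\quad\Psi_\la(u)\le c-3\eta,
\end{equation}
then $\la^2\int e^u>8\pi k+\eta$. In the good case there is no such $u$.

\medskip
STEP 2. {\em A vector field.}
We let $\la(t)=\la_0e^{\nu t}$ for $0\le t\le1$, and write $E(t,u)$, $\Psi(t,u)$ for $E_{\la(t)}(u)$, $\Psi_{\la(t)}(u)$. Then
\begin{equation}\label{dt}
\partial_tE=2\nu\Big(8\pi k-\la^2\int_Me^u\Big).
\end{equation}
Put $e_0=s_0\eta/10$. In the good case we take $\nu=0$. Otherwise we fix $\nu>0$ so small that $e^{2\nu}\le2$ and $|\partial_tE|+|\partial_t\Psi|\le e_0/4$ whenever $\la^2\int e^u\le2T$.

We argue by contradiction. In the good case, assume that $\la_0\notin\Lambda_\eta$ for a sequence $\la_0\to0$, and let $m\equiv1$. In the other case it suffices to show that the measure of the open set $I=\{t\in[0,1]:\la(t)\notin\Lambda_\eta\}$ tends to zero with $\la_0$. So assume that $|I|\ge\iota>0$ for a sequence $\la_0\to0$. We choose a continuous function $m\le\nu\eta$ on $[0,1]$ with $m=-\iota\nu\eta/4$ outside $I$ and $\int_0^1m\ge\iota\nu\eta/2$. In both cases we fix $\sigma>0$, independent of $\la_0$, with $4\sigma\le\min\{e_0,\int_0^1m\}$.

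Consider the closed sets
\begin{gather*}
\mathcal S=\{(t,u):u\in\mathcal R_{\la(t)},\ |E-c|\le3e_0\},\\
\mathcal S_0=\mathcal S\cap\{\Psi\le c-3\eta\},\qquad\mathcal B=\mathcal S\cap\{\partial_tE\ge-m(t)\}.
\end{gather*}
For small $\la_0$ we have $E'\ne0$ on $\mathcal B$, and $E'+s\Psi'\ne0$ on $\mathcal B\cap\mathcal S_0$ for $|s|\le s_0$. In the good case this is immediate from Step 1. In the other case, \eqref{dt} shows that on $\mathcal B$ the mass is at most $8\pi k+\eta/2$, and at most $8\pi k-\iota\eta/8$ if $t\notin I$. So the assertion follows from \eqref{mass1} and \eqref{bad}. By Step 1 the norms of these differentials are bounded below on these sets by a positive constant, which may depend on $\la_0$.

We claim that there is a bounded, locally Lipschitz map $V:\mathcal S\to H^1(M)$ such that
\begin{equation}\label{V}
E'V\le0,\quad\partial_tE+E'V\le-m\quad\mbox{on }\mathcal S,\qquad s_0|\Psi'V|\le-E'V\quad\mbox{on }\mathcal S_0 .
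\end{equation}
These conditions are convex in $V$. By a partition of unity it is enough to satisfy them near each point with a constant vector of uniformly bounded norm. At a point outside $\mathcal B$ we take $V=0$. At a point of $\mathcal B\setminus\mathcal S_0$ we take a large multiple of $-\nabla E/\|\nabla E\|$. At a point of $\mathcal B\cap\mathcal S_0$ we take a large multiple of $-\xi/\|\xi\|$, where $\xi$ is the element of least norm of the segment $\{\nabla E+s\nabla\Psi:|s|\le s_0\}$. This works because $(E'\pm s_0\Psi')\xi\ge\|\xi\|^2$.

\medskip
STEP 3. {\em The flow.}
Let $\zeta$ be a Lipschitz cut-off function of $(E,\Psi)$, equal to $1$ if $|E-c|\le e_0$ and $\Psi\ge c-4\eta$, and equal to $0$ if $|E-c|\ge2e_0$ or $\Psi\le c-\frac92\eta$. Since $\Psi\le c-1+\eta$ when the mass equals $T$, the field $\zeta V$ extends by zero to a bounded, locally Lipschitz field on $[0,1]\times H^1(M)$. For $\mu$ in the compact set $Y'=\{\mu\in X:c_0-2\le\E\le c+\sigma\}$ we solve
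$$\dot u=\zeta V(t,u),\qquad u(0)=U_{\la_0}(\mu),$$
with $U_{\la_0}$ given by Lemma \ref{upper}. For small $\la_0$ the initial energy is at most $c+2\sigma\le c+e_0/2$. The mass never exceeds $2T$, so $E$ increases by at most $e_0/4$ along the flow.

If $\E(\mu)\le c-3e_0$, then $E<c-2e_0$ at all times, and $u$ does not move.

If $\E(\mu)>c-3e_0$, then $\Psi\ge c-2\eta$ at $t=0$. Since $u$ only moves while $E\ge c-2e_0$, we have $\int_0^1\zeta|E'V|\,dt\le3e_0$. By \eqref{V}, during the times when $\Psi\le c-3\eta$ the function $\Psi$ varies by at most $3e_0/s_0+e_0/4<\eta$. Hence $\Psi\ge c-4\eta$ and $u(t)\in\mathcal R_{\la(t)}$ for all $t$. If $E$ drops below $c-e_0$ at some time, its final value is at most $c-3e_0/4$. If not, then $\zeta=1$ throughout, and the final value is at most $c+2\sigma-\int_0^1m$. In either event $E(1,u(1))\le c-2\sigma$.

As in \eqref{dt}, we have $\E(e^{2\nu t}\mu)\le\E(\mu)+e_0/4$ on $Y'$. Together with \eqref{limit}, this shows that as $\la_0\to0$ the final measures $\la(1)^2e^{u(1)}$ accumulate only on $\{\mu\in X:\E\le c-2\sigma\}$.

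By \eqref{c} there is an admissible map $\tilde\Pi$ without zeros in $\{\E\le c-\sigma\}$. We extend it continuously to all measures of mass at most $2T$. For small $\la_0$ the continuous map
$$\mu\mapsto\tilde\Pi\big(\la(1)^2e^{u(1)}\big)$$
has no zero in $Y'$. On $\{\E=c_0-2\}$ it is uniformly close to $\tilde\Pi(e^{2\nu}\mu)$. Through the maps $\tilde\Pi(e^{2\nu t}\mu)$ it is therefore homotopic there to $\Pi$ in $\R^{2k-n}\setminus\{0\}$. By Borsuk's homotopy extension theorem, $\Pi|_{\{\E=c_0-2\}}$ extends to a map without zeros on $Y'$. We extend this map by $\Pi$ to $\{\E<c_0-2\}$, and then by Tietze's theorem to $\hat X$. The result is an admissible map without zeros in $\{\E\le c+\sigma\}$, which contradicts \eqref{c}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{multi}}

Part (b) of Theorem \ref{main} is contained in Proposition \ref{blow}. For the existence statements we apply Proposition \ref{exist} with open and closed sets $Z_i^l\downarrow\Sigma_i$ and with $\eta_l\to0$. Let $X^l$, $c_l$ and $\Lambda_l$, $l\ge1$, be the corresponding objects. By Lemma \ref{minmax} the sequence $c_l$ is bounded. We choose $\la_l\downarrow0$ with the following two properties.

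First, $|(0,\la)\setminus\Lambda_l|\le2^{-l}\la$ for $\la\le\la_l$, and in the good case $(0,\la_l]\subset\Lambda_l$. Second, for $\la\le\la_l$ in $\Lambda_l$, the measure $\la^2e^u$ of the solution given by Proposition \ref{exist} lies within $1/l$ of $\{\mu\in X^l:\E\ge c_l-6\eta_l\}$, in the norm dual to $C^1(M)$. This is possible by \eqref{limit}.

Let $u_\la$ be that solution for $\la\in\Lambda_l\cap(\la_{l+1},\la_l]$, and let $\Lambda$ be the union of these sets. Then $\Lambda$ has density one at $0$, and it equals $(0,\la_1]$ in the good case. Take a sequence $\la\to0$ in $\Lambda$, with corresponding indices $l\to\infty$. The superlevel sets of $\E$ are compact, so along a subsequence
$$\la^2e^{u_\la}\wto\mu=\sum v_j\delta_{p_j}\in\bigcap_lX^l,\qquad\E(\mu)\ge\lim c_l\ge\limsup E_\la(u_\la).$$
Thus $p$ has exactly $k_i$ points in $\Sigma_i$. By Lemma \ref{lower} we have $\tau_j=0$, $v_j=8\pi$, $u_\la\to G_p$ and $\E(\mu)=\lim c_l$. Hence $u_\la$ bubbles at $p$. If all $k_i$ equal $1$, Lemma \ref{minmax} also gives
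$$W(p)=\lim_{l\to\infty}\min_{Z^l_1\times\dots\times Z_n^l}W\le\min_{\Sigma_1\times\dots\times\Sigma_n}W .$$
Both theorems are proved.\qed

\begin{proof}[Proof of Corollary \ref{coro}]
Families of different types consist of different solutions for small $\la$. The non-empty subsets of $m$ given components yield $2^m-1$ large solutions, and the bounded solution of \cite{dl} is one more.

Let $f$ be real analytic. The \L ojasiewicz inequality \cite{lo} gives $|\nabla f|\ge C^{-1}f^\gamma$ near $Z$ for some $\gamma<1$, so \eqref{T} holds. The set $Z$ is a finite graph, possibly with isolated vertices \cite{lo}, and every vertex has even degree \cite{su}. If $Z$ is infinite, some component $\Sigma$ contains a cycle, and hence is essential. Theorem \ref{multi} then gives a family of type $k\Sigma$, defined for all small $\la$, for every $k\ge2$.
\end{proof}

\section{Proof of Theorem \ref{example}}

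Here $k=2$. We normalize $g$ as in Section \ref{sec2}, and choose a smooth $f_0\ge0$ whose zero set is a small closed Euclidean disc in $O$. If $f\ge f_0$ vanishes in an open set $\Omega$, then the function $W=W_f$ has in $\Omega\times\Omega$ the form
$$W_f(p)=32\pi\log|p_1-p_2|+S_f(p),$$
with $S_f$ smooth. Indeed, the weight $fe^{\Gamma_p}\in C(M)$ depends smoothly on $p$, and $H_p$ depends smoothly on the weight by the implicit function theorem. For the same reason $S_{f+tb}\to S_f$ in $C^\infty_{loc}(\Omega\times\Omega)$ as $t\downarrow0$, if $b\ge0$ vanishes in $\Omega$. Differentiating \eqref{W} and using $H_p(y)=\av{H_p}-\frac1{8\pi}\int\Gamma(\cdot,y)fe^{G_p}$, we find
\begin{equation}\label{dW}
\nabla_{p_j}W_f(p)=-8\pi\nabla\big(G_p+4\log|x-p_j|\big)\big|_{x=p_j}.
\end{equation}

On the ellipse $(2\cos t,\sin t)$, the function $|p_1-p_2|^2$ has, up to order, two critical points with $p_1\ne p_2$, namely the two axes. In suitable angular variables its expansions to second order at these points are
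$$16-7s^2-7t^2-2st\qquad\mbox{and}\qquad4+2s^2+2t^2-8st .$$
Let $\Sigma$ be a sufficiently small copy of this ellipse in the interior of $\{f_0=0\}$. For a function defined near $\Sigma\times\Sigma$, let $\|\cdot\|$ be the maximum over $\Sigma\times\Sigma$ of its derivatives of order at most four. By scaling and the implicit function theorem, there is $\sigma>0$ with the following property. If $f\geq f_0$ vanishes near $\Sigma$ and $\|S_f-S_{f_0}\|<\sigma$, then the restriction $w$ of $W_f$ to pairs of distinct points of $\Sigma$ has, up to order, exactly two critical points. They involve four distinct points, and at both of them
\begin{equation}\label{adm}
w_{22}\ne0,\qquad w_{11}-w_{12}^2/w_{22}<0,\qquad\partial_{n_1}W_f\ne0,
\end{equation}
where $\partial_{n_1}$ is the normal derivative in the first variable.

The next lemma shows that a suitable confining potential pushes both critical points a definite amount uphill.

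\begin{lema}\label{finger}
If $\sigma$ is small, there is $a_0\in(0,1)$ with the following property. For every $f$ as above and every small $\varrho>0$ there is a smooth function $a\ge0$ on $M$ such that $\{a=0\}$ is a closed neighborhood of $\Sigma$, the set $\{a\le1\}$ lies within distance $\varrho$ of $\Sigma$, and
\begin{equation}\label{red}
a(p_1)+a(p_2)+W_f(p)
\end{equation}
has no critical point with $a(p_1),a(p_2)\le a_0$ and $|p_1-p_2|\ge\varrho$.
\end{lema}

\begin{proof}
We use coordinates $(x,y)$, $|y|\le2$, where $x$ is arc length on $\Sigma$ and $\nu y$ is the signed distance to $\Sigma$. We start with $a=y^2$. As $\nu\to0$, the function \eqref{red} converges smoothly to $y_1^2+y_2^2+w(x_1,x_2)$ for $x_1\ne x_2$.

Consider a small box around a critical point of $w$, with $|y_1|,|y_2|\le2$. Since $w_{22}\ne0$, for each $p_1=(x,y)$ there is exactly one critical point with respect to $p_2$ in the box. Inserting it in \eqref{red}, we obtain a function $\Phi(x,y)$ which converges smoothly to $y^2+\tilde w(x)$. By \eqref{adm}, $\tilde w$ has a non-degenerate maximum. So $\Phi$ has exactly one critical point, a saddle. By the last condition in \eqref{adm} it does not lie on $\Sigma$, and we may assume it is $(0,y_*)$ with $y_*>0$. By the Morse lemma with parameters, the level set of $\Phi$ through this point contains an increasing graph $y=Y(x)$ over a fixed interval. As $\nu\to0$, $Y$ converges smoothly to the increasing solution $Y_0$ of $Y_0^2=\tilde w(0)-\tilde w$.

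We now slide the saddle along this graph. Fix a small $x_0>0$, independent of $\nu$. There is $x'\in(0,x_0)$ such that $Y>0$ on $[-x',2x_0]$. We choose $\zeta\in C_c^\infty(-x',2x_0)$ with $\zeta(x_0)=x_0$ and $-2\le\zeta'<1$, and $\xi\in C_c^\infty(-1,1)$ with $0\le\xi\le1=\xi(0)$. In the coordinates $x$ and $d=y-Y(x)$, the map
$$\Xi(x,d)=\big(x-\zeta(x)\xi(d/\rho),\,d\big)$$
is a diffeomorphism which sends $(x_0,0)$ to $(0,0)$. It is the identity outside a strip which, for small $\rho$, is compactly contained in $\{y>0\}$. In that strip we redefine
$$a=y^2+\Phi\circ\Xi-\Phi .$$
Since $\Phi$ is constant on $\{d=0\}$, in the strip we have $\Phi\circ\Xi-\Phi=O(\rho)$ and, in the coordinates $(x,d)$, $\Phi_x=O(\rho)$ and $\Phi_d=O(x_0)$. So for small $\rho$ we get $a>0$ in the strip, and by the chain rule
\begin{equation}\label{tang}
|\partial_xa|\le Cx_0
\end{equation}
in the coordinates $(x,y)$, with $C$ independent of $\nu,\rho,x_0$. The reduced function is now $\Phi\circ\Xi$. Hence \eqref{red} has a single critical point in the box, and there $a(p_1)=Y(x_0)^2=Y_0(x_0)^2+o(1)$.

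We make the same modification at the other critical point of $w$. By \eqref{tang}, any critical point of \eqref{red} with $|y_j|\le2$ and $|p_1-p_2|\ge\varrho$ satisfies $|\nabla w|\le Cx_0+o(1)$. Since $|\nabla w|\to\infty$ at the diagonal, for $x_0$ small, independently of $\varrho$, it lies in one of the two boxes, up to order. The size of the boxes, the constant $C$, the number $x_0$ and a lower bound $3a_0$ for $Y_0(x_0)^2$ depend only on $w$, and can be chosen uniformly when $\sigma$ is small. Thus, for small $\nu$, there is no critical point in the compact set $\{a(p_1),a(p_2)\le2a_0,\ |p_1-p_2|\ge\varrho\}$.

This property is stable under $C^1$-small perturbations. So we may replace $y^2$, in a very thin neighborhood of $y=0$, by a non-negative smooth function whose zero set is an interval around $0$. Finally we extend $a$ to $M$ with values greater than $1$.
\end{proof}

We now construct the example by induction. Suppose that $f_{m-1}\geq f_0$ is smooth, vanishes near $\Sigma$, and satisfies $\|S_{f_{m-1}}-S_{f_0}\|<\sigma$. We apply Lemma \ref{finger} to $f_{m-1}$, with $\varrho\le1/m$ so small that $\{a\le1\}$ lies in the interior of $\{f_{m-1}=0\}$. Let
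$$b_m=1-e^{-a/8\pi},\qquad b_*=1-e^{-a_0/8\pi}.$$

\medskip
{\em Claim. Let $\la$ be small and $\|f-f_{m-1}-\la^2b_m\|_{C^1}\le\la^3$. Then there is no solution $u$ of \eqref{EQ} which, for some points $z_1,z_2$, satisfies}
\begin{equation}\label{nono}
\begin{gathered}
d(z_1,z_2)\ge\frac1m,\qquad f(z_j)\le b_*\la^2,\qquad\av u\ge-m,\\
e^u\le m\sum_jd(\cdot,z_j)^{-4},\qquad1\le\la^2\int_{B(z_j,\frac1{2m})}e^u\le m .
\end{gathered}
\end{equation}

Suppose that such solutions exist along a sequence $\la\to0$, with $m$ fixed. We may assume that $z_j\to p_j$. Then $b_m(p_j)\le b_*$, that is, $a(p_j)\le a_0$. In particular $f_{m-1}=0$ near $p_j$. By Harnack's inequality and elliptic estimates, a subsequence satisfies $u\to G$ in $C^1_{loc}(M\setminus\{p_1,p_2\})$ and $\la^2e^u\wto\sum v_j\delta_{p_j}$, with $v_j\ge1$. Near $p_j$ the equation reads $-\Delta u=\la^2Ve^u$, where $V\to V_0=e^{-a/8\pi}$ in $C^1$. Hence
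$$G=-\frac{\beta_j}{2\pi}\log|x-p_j|+g_j,\qquad\beta_j=v_jV_0(p_j)>0,$$
with $g_j$ harmonic near $p_j$. In the limit, \eqref{poho} gives $\beta_j^2/4\pi=2\beta_j$. So $\beta_j=8\pi$, and $G$ is the function $G_p$ associated with $f_{m-1}$. Multiplying the equation by $\nabla u$ and integrating over a small disc around $p_j$, we get in the limit
$$v_j\nabla V_0(p_j)+8\pi\nabla g_j(p_j)=0 .$$
By \eqref{dW}, this says that $p$ is a critical point of \eqref{red} for $f_{m-1}$. That contradicts Lemma \ref{finger}, and the claim is proved.

\medskip
Starting from $\la_0=1$, we choose $\la_m\le\la_{m-1}/2$ so small that the claim holds for $\la=\la_m$, and that $f_m=f_{m-1}+\la_m^2b_m$ satisfies
$$\|S_{f_m}-S_{f_0}\|<\sigma,\qquad\|f_m-f_{m-1}\|_{C^m}\le2^{-m}\la_{m-1}^3 .$$
Then $f=\lim f_m$ is smooth and non-negative, its zero set is $\Sigma$, and $\|f-f_m\|_{C^1}\le\la_m^3$.

Suppose that, along a subsequence of $(\la_m)$, there were solutions bubbling at a pair of distinct points of $\Sigma$. By \eqref{points} and $m\la_m\to0$, they would satisfy \eqref{nono} for all large $m$. The claim excludes this, and the proof is complete.\qed

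\begin{thebibliography}{99}

\bibitem{berger} M. S. Berger, {\em Riemannian structures of prescribed Gaussian curvature for compact 2-manifolds}, J. Differential Geom. 5 (1971), 325--332.

\bibitem{bew} F. Borer, P. Elbau, T. Weth, {\em A variant prescribed curvature flow on closed surfaces with negative Euler characteristic}, arXiv:2301.12015.

\bibitem{bgs} F. Borer, L. Galimberti, M. Struwe, {\em ``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus}, Comment. Math. Helv. 90 (2015), 407--428.

\bibitem{bcm} N. Borgia, S. Cingolani, G. Mancini, {\em On the equivalence between an Onofri-type inequality by del Pino--Dolbeault and the sharp logarithmic Moser--Trudinger inequality}, arXiv:2408.04335.

\bibitem{bm} H. Brezis, F. Merle, {\em Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

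\bibitem{cc} L. Carleson, S.-Y. A. Chang, {\em On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. 110 (1986), 113--127.

\bibitem{cl1} W. Chen, C. Li, {\em Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{cl2} W. Chen, C. Li, {\em Prescribing Gaussian curvatures on surfaces with conical singularities}, J. Geom. Anal. 1 (1991), 359--372.

\bibitem{dkm} M. del Pino, M. Kowalczyk, M. Musso, {\em Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations 24 (2005), 47--81.

\bibitem{dpr} M. del Pino, C. Rom\'an, {\em Large conformal metrics with prescribed sign-changing Gauss curvature}, Calc. Var. Partial Differential Equations 54 (2015), 763--789. We refer to the version arXiv:1407.1912.

\bibitem{dl} W. Ding, J. Liu, {\em A note on the problem of prescribing Gaussian curvature on surfaces}, Trans. Amer. Math. Soc. 347 (1995), 1059--1066.

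\bibitem{ga} L. Galimberti, {\em Compactness issues and bubbling phenomena for the prescribed Gaussian curvature equation on the torus}, Calc. Var. Partial Differential Equations 54 (2015), 2483--2501.

\bibitem{js} R. L. Jerrard, P. Sternberg, {\em Critical points via $\Gamma$-convergence: general theory and applications}, J. Eur. Math. Soc. 11 (2009), 705--753.

\bibitem{kw} J. L. Kazdan, F. W. Warner, {\em Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{li1} M. Li, {\em A Liouville-type theorem in conformally invariant equations}, arXiv:2306.15754.

\bibitem{li2} M. Li, {\em Asymptotic behavior of conformal metrics with null Q-curvature}, arXiv:2308.12656.

\bibitem{lo} S. \L ojasiewicz, {\em Ensembles semi-analytiques}, IHES lecture notes, 1965.

\bibitem{nz} Q. A. Ng\^o, H. Zhang, {\em Bubbling of the prescribed $Q$-curvature equation on $4$-manifolds in the null case}, arXiv:1903.12054.

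\bibitem{st1} M. Struwe, {\em The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{st2} M. Struwe, {\em ``Bubbling'' of the prescribed curvature flow on the torus}, J. Eur. Math. Soc. 22 (2020), 3223--3262.

\bibitem{su} D. Sullivan, {\em Combinatorial invariants of analytic spaces}, Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. 192, Springer, 1971.

\end{thebibliography}

\end{document}
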